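# A Note on Strong Coupling and Phase Transitions in Efimov Nonlocal and Nonpolynomial Scalar Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Efimov theory of a one-component scalar field with a Gaussian form factor is studied in infinite Euclidean volume, in every dimension $D\ge2$. The interaction Lagrangian is bounded, analytic and has nondegenerate global minima. For all sufficiently large couplings and an arbitrary constant argument of the $\mathcal S$-matrix, a translation invariant and exponentially clustering solution of the Schwinger–Dyson equation is constructed by a convergent expansion. The vacuum energy is found up to an error that vanishes at strong coupling. It is analytic except on lines of first-order transitions, where the equation has at least two such solutions. Only the flattest global minima give rise to the constructed phases. In particular, the nonlocal sine-Gordon theory breaks its reflection symmetry spontaneously.

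**Keywords:** nonlocal and nonpolynomial QFT, Schwinger–Dyson equation, strong coupling, cluster expansion, phase transition.

## 1 Introduction

Efimov showed that an entire form factor and a bounded interaction turn the Euclidean $\mathcal S$-matrix into a convergent series, the grand partition function of a classical gas [2]. His majorant grows exponentially with the volume and does not control the infinite-volume limit. That limit was constructed at small coupling by Petrina and Skripnik and by Basuev [3, 4]; see also [5]. Efimov later obtained representations and bounds for arbitrary coupling [6] and studied the vacuum energy of the nonlocal $\varphi^4$ theory [7]. For charge-symmetric gases with positive activities, the inequalities of Fröhlich and Park give the limit at every coupling [8], but do not determine the phase diagram.

Guskov, Ivanov and Ogarkov [1] wrote the Schwinger–Dyson (SD) equation in Efimov representation. They derived approximate solutions for large and small fields and a heuristic solution for a finite constant field. Basis-function representations and formal strong coupling series followed [9, 10], and one-loop effective potentials are also known [11]. To our knowledge, neither a controlled strong coupling solution at arbitrary constant field nor a phase transition has been established for these theories.

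For local two-dimensional fields, phase coexistence is a classical subject [12, 13], and Coleman predicted a transition at $\theta=\pi$ in the massive sine-Gordon model [14]. The constructions in [12, 13] decouple space by boundary conditions for a second-order operator. Here the kinetic operator has infinite order, and the free field is neither Markov nor reflection positive.

We borrow three tools: the sum over potential wells of Glimm, Jaffe and Spencer [12] and Brydges and Federbush [15], the forest formula [16], and Pirogov–Sinai theory in the form due to Zahradník and to Borgs and Imbrie [18, 19]. Selection of minima by fluctuations is familiar from lattice models [20]. The main idea specific to our problem is to **decouple the domain walls together with the propagator**. A convexity inequality then shows that the cost of a wall survives the decoupling. This gives an exact contour model with small weights.

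## 2 $\mathcal S$-matrix and Schwinger–Dyson equation in infinite volume

### 2.1 Propagator and admissible Lagrangians

Let $D\ge2$ and $m>0$. We take the form factor used in [1] and set its length to one:
$$G(x)=\int_k\hat G(k)e^{ikx},\qquad \hat G(k)=\frac{e^{-k^2}}{k^2+m^2},\qquad\int_k=\int\frac{d^Dk}{(2\pi)^D}.\tag{1}$$
Write $\mathbb E_G$ for the centered Gaussian average with covariance $G$. For a cube $\Lambda$ and a real constant $\varphi$,
$$\mathcal S_\Lambda(g,\varphi)=\mathbb E_G\,e^{-g\int_\Lambda U(\varphi+\psi(x))\,dx},\qquad U(u)=\int_\lambda\tilde U(\lambda)e^{i\lambda u},\qquad\int_\lambda=\int\frac{d\lambda}{2\pi}.\tag{2}$$
We make three assumptions.

- $U$ is real, and $\tilde U$ is a measure with $\int_\lambda e^{\sigma|\lambda|}|\tilde U|<\infty$ for some $\sigma>0$.
- Either $U$ is periodic, or it has finitely many global minima and $\liminf_{|u|\to\infty}U>\min U$.
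- $U''>0$ at every global minimum.

Let $M$ be the set of global minima. Adding a constant and rescaling $g$, we arrange $\min U=0$ and $\min_MU''=1$. The **flattest minima** form the set $M_0=\{a\in M:U''(a)=1\}$. In the nonperiodic case we fix any $R>\max_M|a|$ and take $|\varphi|\le R$.

Let $\Psi=\varphi+\psi$ and $\mathcal Z[j]=\langle e^{(j|\Psi)}\rangle$, where $j=i\sum_n\lambda_n\delta_{x_n}$ is a finite sum with real $\lambda_n$. The SD equation of [1], multiplied by $G$ and written in the background $\varphi$, is
$$\frac{\delta\mathcal Z[j]}{\delta j(x)}+g\int dy\,G(x-y)\int_\lambda\tilde U(\lambda)\,i\lambda\,\mathcal Z[j+i\lambda\delta_y]=\big(\varphi+Gj(x)\big)\mathcal Z[j].\tag{3}$$
Its first term means $\langle\Psi(x)e^{(j|\Psi)}\rangle$. The substitution $\mathcal S[\varphi+Gj]\propto e^{-(j|\varphi)-(j|Gj)/2}\mathcal Z[j]$ gives the $\mathcal S$-matrix form of the equation.

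By a *solution* we mean a real random field satisfying (3). An *observable* is a monomial in point values of $\Psi$, multiplied by some $e^{(j|\Psi)}$.

### 2.2 Strong coupling solution: formulation of the result

**Theorem.** There are $\gamma>0$ and $g_0$, depending only on $D,m,U,R$, such that the following holds for $g>g_0$.

**(A)** The vacuum energy $\mathcal E=-\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}\ln\mathcal S_\Lambda$ exists, and uniformly in $\varphi$,
$$\mathcal E(g,\varphi)=\frac12\int_k\ln\big(1+g\hat G(k)\big)+\frac{m^2}{2}\operatorname{dist}(\varphi,M_0)^2+O(g^{-\gamma}).\tag{4}$$

**(B)** Between any two consecutive points $a<a'$ of $M_0$ there is exactly one transition point,
$$\varphi_c(g)=\tfrac12(a+a')+O(g^{-\gamma}).$$
At this point $\partial_\varphi\mathcal E$ jumps by $-m^2(a'-a)+O(g^{-\gamma})$. Everywhere else $\mathcal E$ is real analytic in $(g,\varphi)$. If $U$ is symmetric about $(a+a')/2$, then $\varphi_c$ is exactly this midpoint.

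**(C)** For every $\varphi$, equation (3) has a translation invariant solution with $\langle\Psi\rangle=q+O(g^{-\gamma})$. Here $q$ is the point of $M_0$ not separated from $\varphi$ by a transition point. At $\varphi_c$ there are two such solutions, with $q=a$ and $q=a'$. Each solution satisfies
$$|\langle O_1O_2^x\rangle-\langle O_1\rangle\langle O_2\rangle|\le c(O_1,O_2,g)\,e^{-|x|/\ln^2g}\tag{5}$$
for all observables, where $O_2^x$ is the translate of $O_2$ by $x$.

The proof occupies Sections 2.3–4.4. Throughout, $g$ is large, $c,c'$ are positive constants independent of $g$ and $\Lambda$, and $\ell$ denotes any factor bounded by a fixed power of $\ln g$. These may change from line to line.

### 2.3 Strong coupling propagator and boundary conditions

We expand around the propagator
$$\hat C=\frac1{\hat G^{-1}+g}=\frac1{T+b},\qquad b=g+m^2,\qquad T(k)=\hat G^{-1}(k)-m^2\ge k^2e^{k^2}.\tag{6}$$
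Note that $b\int C=1$. With $\mu=(32\sqrt{\ln g})^{-1}$,
$$|C(x)|\le\ell g^{-1}e^{-8\mu|x|},\qquad gC(0)\ge c(\ln g)^{D/2}.\tag{7}$$
To prove the first bound, shift $k$ by an imaginary vector of length at most $8\mu$. Then $|\hat G^{-1}|\ge ce^{k^2}$. For $k^2\le2\ln g$ the argument of $\hat G^{-1}$ has modulus less than $\pi/2$, while for larger $k^2$ we have $|\hat G^{-1}|\ge2g$. Hence $|\hat G^{-1}+g|\ge c(e^{k^2}+g)$, and we may shift the contour and integrate. The second bound follows from $g\hat C\ge1/2$ for $k^2\le\frac12\ln g$.

To select a phase, we replace the potential outside $\Lambda$ by a parabola centered at $q\in M_0$. With $\Psi=q+\chi$, define
$$Z^q_\Lambda=\mathbb E_C\exp\Big\{-\int_\Lambda\Big[g'U(\Psi)+\frac{m^2}2(\Psi-\varphi)^2-\frac b2\chi^2\Big]\Big\}.\tag{8}$$
The physical value is $g'=g$; varying $g'$ will give analyticity in the coupling. The integral converges because $\|gC\|=g/b<1$. For real parameters it defines a probability average $\langle\cdot\rangle_\Lambda$.

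This boundary condition does not affect the vacuum energy. For real $g',\varphi$ and fixed $g$,
$$\ln Z^q_\Lambda=\ln\mathcal S_\Lambda(g',\varphi)+\frac{|\Lambda|}2\int_k\ln(1+g\hat G)+o(|\Lambda|).\tag{9}$$
To see this, absorb the quadratic and linear terms of (8) into the Gaussian measure. The field $\chi$ acquires covariance $G'=(G^{-1}+g1_{\Lambda^c})^{-1}$ and mean $m^2(\varphi-q)G'1_\Lambda$. The resolvent identity gives $0\le G-G'\le gG1_{\Lambda^c}G$. Since $G$ decays exponentially, for $|v|,|v'|\le1_\Lambda$ we obtain
$$(v|(G-G')v')=O(|\partial\Lambda|),\qquad\int_\Lambda(G-G')(x,x)\,dx=O(|\partial\Lambda|).$$
In particular, the mean differs from $\varphi-q$ by $O(|\partial\Lambda|)$ in $L^1(\Lambda)$. As $U'$ is bounded, replacing it by $\varphi-q$ changes the logarithm by $O(|\partial\Lambda|)$.

Next interpolate linearly from $G'$ to $G$. The derivative of the logarithm is
$$\tfrac12\Big\langle g'^2\big(1_\Lambda U'\big|(G-G')1_\Lambda U'\big)-g'\int_\Lambda U''\,(G-G')(x,x)\,dx\Big\rangle=O(|\partial\Lambda|).$$
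Finally, the logarithm of the Gaussian normalization is $-\frac12\operatorname{Tr}\ln(1-g1_\Lambda C1_\Lambda)+O(|\partial\Lambda|)$. Expand it in powers of $g$ and use $|\Lambda|^{-1}\operatorname{Tr}(1_\Lambda C1_\Lambda)^n\to\int_k\hat C^n$. The series is dominated geometrically, and $(1-g\hat C)^{-1}=1+g\hat G$. This proves (9).

## 3 Strong coupling expansion

### 3.1 Labels and domain walls

The points of $M_0$ cut the range of $\varphi$ into closed intervals. Fix one of them, $J$; in the periodic case there are finitely many up to translation. The set $Q=J\cap M_0$ has one or two elements, and we take $q\in Q$. All estimates below are uniform for complex parameters with $|g'-g|<1$ and $\operatorname{dist}(\varphi,J)<r_1$, where $r_1$ is a small constant.

Divide space into cubic *blocks* $\Delta$ of side $L\in[\ln^2g,2\ln^2g]$. Two blocks *touch* if their closures intersect, and $\#X$ is the number of elements of $X$. Let the cube $\Lambda$ be a union of blocks, and let $\Lambda^+$ be $\Lambda$ enlarged by one layer.

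Choose a partition of unity $(w_a)_{a\in M}$ on the real line. We require that $w_a=1$ on $[a-r_0,a+r_0]$ for a small fixed $r_0$, that $w_a$ is supported between the neighbors of $a$ in $M$, and that $|w_a^{(n)}|\le c^{n+1}n!^2$. For a field $\eta$ on a block, with block average $\bar\eta$, put
$$f_a(\eta)=w_a(a+\bar\eta)e^{-I_a(\eta)},\qquad I_a(\eta)=\int_\Delta\Big[g'U(a+\eta)-\frac g2\eta^2+m^2(a-\varphi)\eta\Big],\tag{10}$$
and $\kappa_a=\frac12m^2L^D(a-\varphi)^2$.

Insert $\sum_aw_a(\bar\Psi)=1$ in every block of $\Lambda$. This produces a function $h$ of *labels*, constant on blocks, which we extend by $q$ outside $\Lambda$. With $\eta=\Psi-h$ we have $\frac b2\chi^2=\frac b2\eta^2+b(h-q)\chi-\frac b2(h-q)^2$. The Gaussian shift $\chi\to\chi+bC(h-q)$ therefore gives
$$Z^q_\Lambda=\sum_he^{-\frac12(h-q|K(h-q))}\,\mathbb E_C\prod_{\Delta\subset\Lambda}e^{-\kappa_{h_\Delta}}f_{h_\Delta}\big(\chi+(bC-1)(h-q)\big),\qquad K=b-b^2C.\tag{11}$$

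For the estimates, multiply each block weight in $\Lambda$ by $e^{\kappa_*}$, where $\kappa_*=\min_Q\operatorname{Re}\kappa_a$. This changes none of the ratios of partition functions used below. For $a\notin Q$,
$$\operatorname{Re}\kappa_a-\kappa_*\ge cL^D(1+a^2)-c'L^D\,1_{\{a\notin M_0\}}.\tag{12}$$

A *wall block* shares a face with a block of a different label. A *wall* is a component of the set of wall blocks, connected by touching. The *atoms* are the walls and the remaining single blocks of $\Lambda^+$.

Regard the jumps of $h$ as a closed one-form on the lattice of blocks. All jumps around an elementary plaquette belong to the same wall, so the restriction of this form to one wall $A$ is closed. Since $D\ge2$, it is the gradient of a unique finitely supported function $h_A$. Thus $h-q=\sum_Ah_A$, and $h_A$ is determined by the labels in $A$. For other atoms put $h_A=0$. We write $u_A=(bC-1)h_A$.

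### 3.2 Small and large fields on a block

Let $\|\eta\|_\Delta$ be the $L^2$ norm on $\Delta$, and define
$$|\eta|_\Delta^2=\sum_{1\le|n|\le5D}\|\partial^n\eta\|_\Delta^2,\qquad H_\Delta=g\int_\Delta U(a+\eta)+|\eta|_\Delta^2,\qquad B=g^{1/(20D)},\qquad\delta=g^{-2/5}.\tag{13}$$
A block with label $a$ is *quiet* if $H_\Delta\le B$, and *wild* otherwise. Blocks outside $\Lambda$ have $f=1$. For them we replace $U(q+\eta)$ by $\eta^2/2$ in (13) and put $I=0$, so that the estimates below also apply.

We need only consider $a+\bar\eta\in\operatorname{supp}w_a$. Under this condition,
$$\Delta\text{ quiet}\quad\Longrightarrow\quad\|\eta\|_\infty\le\delta.\tag{14}$$
Indeed, the Sobolev inequality on unit subcubes gives $\|\nabla\eta\|_\infty\le cB^{1/2}$. If $a+\eta$ were somewhere at distance at least $r_0/2$ from $M$, we would have $g\int U\ge cgB^{-D/2}>B$. Hence $a+\eta$ stays near one minimum, which must be $a$ because of the cutoff. It follows that $\|\eta\|_\Delta^2\le cB/g$. The Gagliardo–Nirenberg inequality now gives
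$$\|\eta\|_\infty\le c\|\eta\|_\Delta^{9/10}(\|\eta\|_\Delta+|\eta|_\Delta)^{1/10}\le cB^{1/2}g^{-9/20}\le\delta.$$

The $d$-th functional derivative of $f_a$ is a measure. Denote its total variation by $\|\mathsf D^df_a\|$. The Taylor norm $\sum_dt^d\|\mathsf D^d\cdot\|/d!$ is submultiplicative.

On a quiet block with $a\in Q$, the cutoff is locally equal to one. The Taylor norm of $I_a$ at $t=\delta$ is at most $cL^D(g\delta^3+\delta)\le\ell g^{-1/5}$. Therefore
$$|f_a-1|\le g^{-1/6},\qquad\|\mathsf D^df_a\|\le2\,d!\,\delta^{-d}.\tag{15}$$

For an arbitrary field and label, take $t=g^{-2}(1+|a|+\|\eta\|_\infty)^{-1}$. The terms of order $d\ge1$ in the Taylor norm of $I_a$ then sum to at most one. The Leibniz rule and $x^d\le d!e^x$ give
$$\|\mathsf D^df_a\|\le d!^3g^{3d+1}e^{|a|+\|\eta\|_\infty}|e^{-I_a}|.\tag{16}$$

Choose $c_1$ with $T(k)\ge c_1\sum_{1\le|n|\le5D}k^{2n}$, and put $\theta=\min(1,c_1/4)$. Choose $c_2\in(0,1]$ with $U''(a)\ge1+c_2$ on $M\setminus M_0$. With $N'_\Delta(\eta)=(b-m^2/2)\|\eta\|_\Delta^2+2\theta|\eta|_\Delta^2$, we have
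$$2|a|+2\|\eta\|_\infty-\operatorname{Re}I_a\le\begin{cases}c(1+|a|)-\frac12c_2g\|\eta\|_\Delta^2\,1_{\{a\notin M_0\}},&\Delta\text{ quiet},\\[2pt]c(1+|a|)L^D-\frac12\theta B+\frac12N'_\Delta(\eta),&\Delta\text{ wild}.\end{cases}\tag{17}$$
The first line follows from (14) and Taylor's formula. For the second, add the inequalities
$$|m^2(a-\varphi)\textstyle\int_\Delta\eta|\le\frac{m^2}8\|\eta\|_\Delta^2+c(1+|a|)L^D,$$
$$2\|\eta\|_\infty\le\tfrac{m^2}8\|\eta\|_\Delta^2+\tfrac\theta2|\eta|_\Delta^2+c,\qquad g\textstyle\int_\Delta U+\frac\theta2|\eta|_\Delta^2\ge\frac\theta2B.$$
The first of these holds because $a$ is bounded when $M$ is finite, while $\bar\eta$ is bounded when $U$ is periodic. The term containing $g'-g$ is $O(L^D)$.

### 3.3 Decoupling of the propagator and the walls

Fix $h$. Let $s=(s_{AA'})$ be a symmetric positive semidefinite matrix indexed by atoms, with unit diagonal. Let $\mathbb E_s$ be the Gaussian average over $\eta$ with
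$$\operatorname{Cov}(\eta(x),\eta(y))=s_{AA'}C(x-y),\qquad\mathbb E_s\eta(x)=\sum_{A'}s_{AA'}u_{A'}(x)\qquad(x\in A,\ y\in A').$$
Put
$$E_s=\frac12\sum_{A,A'}s_{AA'}(h_A|Kh_{A'}),\qquad\Xi(s)=e^{-E_s}\,\mathbb E_s\prod_\Delta e^{-\kappa_{h_\Delta}}f_{h_\Delta}(\eta).\tag{18}$$
When all entries of $s$ equal one, this is the term of (11). The forest formula [16] states that
$$\Xi(1)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}dt\,\Big(\prod_{AA'\in\mathcal F}\frac\partial{\partial s_{AA'}}\Big)\Xi\big(s(t)\big).$$
The sum runs over forests on the atoms. The entry $s(t)_{AA'}$ is the least $t$ on the path joining $A$ and $A'$, and is zero if there is no path. The matrix $s(t)$ is a convex combination $\sum_\pi p_\pi s^\pi$, where $\pi$ is a partition of the atoms and $s^\pi$ is the indicator of lying in the same part.

Each term factorizes over the trees of the forest. The weight of a tree depends only on the labels in its atoms. A line inserts the operator
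$$\int_A\!\int_{A'}C(x-y)\mathsf D_x\mathsf D_y+\int_Au_{A'}(x)\mathsf D_x+\int_{A'}u_A(y)\mathsf D_y-(h_A|Kh_{A'}),\qquad\mathsf D_x=\frac\delta{\delta\eta(x)}.\tag{19}$$
Differentiation under the average is justified by (16), (17) and the bound of Section 3.4.

Because $b\int C=1$, the last three terms involve only differences:
$$u_A(x)=b\int C(x-y)[h_A(y)-h_A(x)]\,dy,$$
$$(h_A|Kh_{A'})=\frac{b^2}2\iint C(x-y)[h_A(x)-h_A(y)][h_{A'}(x)-h_{A'}(y)]\,dx\,dy.$$
Write each difference as a sum of jumps over the faces crossed by the segment $[x,y]$. Assign each face to one of its two blocks. For fixed $y-x$, the set of $x$ whose segment crosses a given face has volume at most $|x-y|L^{D-1}$.

By (7), the operator (19) is then a sum over pairs of blocks $\Delta\subset A$, $\Delta'\subset A'$, with four terms for each pair. The kernel of each term is bounded by $e^{-3\mu\operatorname{dist}(\Delta,\Delta')}$ times one factor for each end:

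- $\ell g^{-1/2}$ for an end carrying a derivative;
- $\ell g^{1/2}\mathcal J_\Delta$ for an end without a derivative, where $\mathcal J_\Delta$ is the sum of the absolute jumps across the faces of $\Delta$.

Walls retain their cost for every $s$. Inside a wall $A$, the field $h+\eta$ is continuous across faces. Indeed, $s_{AA}=1$, the function $u_A+h_A=bCh_A$ is smooth, and the other $h_{A'}$ have no jumps there. By (14), two blocks sharing a face and carrying different labels cannot both be quiet. Thus **every wall block is wild or shares a face with a wild block of its wall**.

### 3.4 Stability of the decoupled Gaussian integrals

The second line of (17) almost cancels the Gaussian weight, so this integral must be estimated without loss in its quadratic term. Let $s=\sum_\pi p_\pi s^\pi$ on a finite set $X$ of atoms. Let $W,W'$ be disjoint sets of blocks in $X$. We shall prove
$$e^{-E_s}\,\mathbb E_s\exp\Big\{\frac12\sum_WN'_\Delta(\eta)-\frac{c_2g}2\sum_{W'}\|\eta\|_\Delta^2\Big\}\le\exp\big\{\ell\,\#W-cL^D(\ln g)^{D/2}\#W'\big\}.\tag{20}$$

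Put $N_X(\eta)=\sum_{\Delta\subset X}(b\|\eta\|_\Delta^2+c_1|\eta|_\Delta^2)$ and $\|\chi\|_C^2=(\chi|C^{-1}\chi)$. Let $v$ be finitely supported and constant on blocks, and let $\|\chi\|_C<\infty$. Completing the square with $\psi=\chi+bCv$ gives
$$(\psi|T\psi)+b\|\psi-v\|_2^2=\|\chi\|_C^2+(v|Kv).$$
Inside each block the derivatives of $\psi-v$ equal those of $\psi$. Consequently
$$N_X\big(\chi+(bC-1)v\big)\le\|\chi\|_C^2+(v|Kv).\tag{21}$$

For each partition $\pi$ and each part $P\in\pi$, take an independent field $\chi_{\pi P}$ with covariance $C$, and put $h_P=\sum_{A\in P}h_A$. Then
$$\eta=\sum_\pi\sqrt{p_\pi}\sum_{P\in\pi}1_P\big[\chi_{\pi P}+(bC-1)\sqrt{p_\pi}\,h_P\big],\qquad2E_s=\sum_{\pi,P}p_\pi(h_P|Kh_P)$$
reproduce the required law and energy. Apply Cauchy–Schwarz in $\pi$, additivity of $N$ over blocks, and (21). For vectors $\chi_{\pi P}$ of finite norm this gives
$$N_X(\eta)\le\sum_{\pi,P}\|\chi_{\pi P}\|_C^2+2E_s.\tag{22}$$
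The same argument with the walls omitted bounds $N_X$ of the centered part of $\eta$ by $\sum\|\chi_{\pi P}\|_C^2$.

Let $\mathsf T$ and $\mathsf T'$ be the positive operators representing $\sum_WN'_\Delta$ and $c_2g\sum_{W'}\|\cdot\|_\Delta^2$ of the centered field, relative to this last norm. Since $N'_\Delta\le(1-m^2/2b)N_\Delta$, we have
$$\|\mathsf T\|\le1-m^2/2b,\qquad\|\mathsf T'\|\le1.$$

The Gaussian average in (20) equals $\det(1-\mathsf T+\mathsf T')^{-1/2}$ times the exponential of the supremum of the full exponent, including the term $-\frac12\sum\|\chi_{\pi P}\|_C^2$. By (22), this supremum is at most $E_s$. Moreover,
$$\det(1-\mathsf T+\mathsf T')\ge\det(1-\mathsf T)\det(1+\mathsf T').$$
Within each block the covariance is $C$. Hence $\operatorname{Tr}\mathsf T\le\ell\,\#W$ and $\operatorname{Tr}\mathsf T'=c_2gC(0)L^D\#W'$. The norm bounds give
$$-\ln\det(1-\mathsf T)\le c\ln g\operatorname{Tr}\mathsf T,\qquad\ln\det(1+\mathsf T')\ge\tfrac12\operatorname{Tr}\mathsf T'.$$
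Together with (7), these prove (20).

### 3.5 Contours and the Peierls estimate

Call a block *special* if it is a wall block or its label is outside $Q$. A nonspecial block of $\Lambda$ with no lines has weight $e^{-e_a}=e^{-\kappa_a}\mathbb E_Cf_a$, where $a\in Q$.

For the centered field, $\mathbb E_CH_\Delta\le\ell$ and $\mathbb E_C\bar\eta^2\le C(0)$. By Markov's inequality, the block is quiet and $|\bar\eta|<r_0$ with probability $1-O(\ell/B)$. By (17) and (20), wild fields contribute $O(e^{-cB})$ to $\mathbb E_Cf_a$. Thus (15) gives
$$e_a=\kappa_a+O(B^{-1/2}).\tag{23}$$

Consider any other tree. Fix the two end blocks and the type of every line. Split the average according to the set $W$ of wild blocks, and apply (20) with $W'$ the set of quiet blocks whose labels are outside $M_0$. If $d$ line ends lie in a block, the factor of this block is at most
$$\begin{cases}2\,d!\,(\ell g^{-1/10})^d,&\text{quiet and nonspecial, where }d\ge1,\\[2pt]d!^4g^{4d+1}e^{-cL^D(1+h_\Delta^2)},&\text{otherwise}.\end{cases}\tag{24}$$
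The first line follows from (15). For the second, use (16), $\mathcal J_\Delta^n\le n!e^{\mathcal J_\Delta}$ and $\sum\mathcal J_\Delta\le4D\sum_{\rm wall}|h_\Delta|$. The exponential factor has three sources.

- A wild block gains $e^{-cB}$ from (17) and (20). It shares this gain with the adjacent wall blocks. Since $B$ exceeds every power of $\ln g$, the gain absorbs all losses of size $e^{\ell}$.
- A label in $M_0\setminus Q$ gains the factor supplied by (12). This also absorbs the terms of (17) linear in $|a|$.
- A quiet block with label outside $M_0$ gains $e^{-cL^D(\ln g)^{D/2}}$ from (20). This overcomes the negative term in (12).

The $d$ lines at a block end in $d$ distinct blocks. For $d\ge d_0(D)$, at least half of these lie at distance at least $cLd^{1/D}$. Assign to each end one factor $e^{-\mu\operatorname{dist}}$ of its line. The block then gains $\exp(-c\mu Ld^{1+1/D})$, which absorbs the factorials and powers of $g$ in (24), because $\mu L\ge c(\ln g)^{3/2}$.

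For $d<d_0$, the first line of (24) is at most $g^{-d/12}$. In the second line, half of the exponent absorbs the prefactor and also yields $g^{-d/12}$, because $L^D\ge\ln^4g$. We are left with
$$g^{-\frac16(1+\operatorname{dist}(\Delta,\Delta')/L)}\ \text{ for each line},\qquad e^{-cL^D(1+h_\Delta^2)}\ \text{ for each special block}.\tag{25}$$

Join the ends of each line by a shortest lattice path of blocks, chosen by a translation covariant rule. It contains at most $(D+1)(1+\operatorname{dist}/L)$ blocks. The *support* of a term is the union of these paths and all special blocks. Each of its components $Y$, connected by touching, contains whole trees.

The function $h^Y=\text{const}+\sum_{A\subset Y}h_A$ agrees with $h$ on $Y$ and on its face neighbors, for a suitable constant. It is constant on each face-connected component of $Y^c$ and takes a value in $Q$ there. A *contour* is $Y$ together with these labels of its complement. It is a $q$-contour if its exterior label is $q$. Let $\operatorname{Int}_aY$ be the union of its bounded complementary components with label $a$, and let $V(Y)=Y\cup\operatorname{Int}Y$.

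Define $\rho(Y)$ by summing over all internal labels and lines that produce this contour. Extract the square root of every factor in (25). The remaining sum over lines is at most
$$\prod_{\Delta,\Delta'\subset Y}\big(1+4g^{-(1+\operatorname{dist}(\Delta,\Delta')/L)/12}\big)\le e^{\#Y}.$$
The sums over labels and over $W$, and the weights of isolated blocks on paths, cost at most $c^{\#Y}$. In the normalization of Section 3.1 we obtain
$$|\rho(Y)|\le e^{-\tau\#Y},\qquad\tau=\frac{\ln g}{13(D+1)},\qquad\Big|\min_Q\operatorname{Re}e_a\Big|\le1.\tag{26}$$
Without that normalization, the weights are analytic in $(g',\varphi)$, since their sums converge uniformly.

Thus $Z^q_\Lambda$ is exactly a sum over families of mutually nontouching contours in $\Lambda^+$ with matching labels and exterior label $q$. Contours touching $\Lambda^c$ may have modified weights. They also satisfy (26), and they cannot lie inside another contour.

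## 4 Solution of the Schwinger–Dyson equation

### 4.1 Stable phases

For a finite set $V$ of blocks, put
$$Z_q(V)=\sum\prod_Y\rho(Y)\prod_{a\in Q}e^{-e_a\#V_a}.$$
The sum is over matching families with exterior label $q$ whose volumes $V(Y)$ do not touch $V^c$. The set $V_a$ consists of the blocks outside the supports that carry label $a$. Resumming the interiors inductively gives
$$Z_q(V)=e^{-e_q\#V}\sum\prod_Y\zeta(Y),\qquad\zeta(Y)=\rho(Y)e^{e_q\#Y}\prod_a\frac{Z_a(\operatorname{Int}_aY)}{Z_q(\operatorname{Int}_aY)},\tag{27}$$
provided the denominators are nonzero. The sum is now over nontouching $q$-contours, with no matching condition.

We use the following case of the Kotecký–Preiss theorem [17]. If $|\zeta(Y)|\le e^{-\tau\#Y/2}$ and $\tau\ge\tau_0(D)$, the logarithm of such a sum is an absolutely convergent sum $\sum\Phi(\mathcal C)$ over connected clusters of contours, and
$$\sum_{\mathcal C\ni\Delta}|\Phi(\mathcal C)|e^{\tau\#\mathcal C/4}\le1.\tag{28}$$
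Here $\#\mathcal C$ is the total size of the contours in the cluster. For translation invariant weights it follows that
$$|\ln Z_q(V)+F_q\#V|\le\epsilon\,\#\partial V,\qquad|F_q-e_q|\le\epsilon,\qquad\epsilon=e^{-\tau/8},\tag{29}$$
where $\partial V$ is the set of boundary faces.

Call $q$ *stable* if, for all finite $V$ and all $a\in Q$,
$$Z_q(V)\ne0,\qquad|Z_a(V)|\le e^{2\#\partial V}|Z_q(V)|.\tag{30}$$
Taking a single block gives $\operatorname{Re}e_q\le\min_Q\operatorname{Re}e_a+4D$. Hence stability implies the required bound on $\zeta$, and (29) holds. The lower bound on $|Z_q(V)|$ in (29) shows that stability is a closed condition on $(g',\varphi)$.

**At least one label is stable at every parameter value.** This is the theorem of [18, 19]. We recall its proof in our conventions.

Call a $q$-contour $Y$ *small* if $\zeta(Y')$ is defined and $|\zeta(Y')|\le e^{-\tau\#Y'/2}$ for every $q$-contour with $V(Y')\subset V(Y)$. Let $Z'_q$ be (27) restricted to small contours. It satisfies (29) with a number $F'_q$. Put $F=\min_q\operatorname{Re}F'_q$ and $\beta_q=\operatorname{Re}F'_q-F$. We prove by induction on $\#V$ that, for every $q$,
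$$|Z_q(V)|\le e^{-F\#V+\#\partial V}.\tag{31}$$

Suppose a $q$-contour $Y$ in $V$ is not small, and choose an offending $Y'$ of minimal volume. In its interior $Z_q=Z'_q$, so the induction hypothesis gives
$$|\zeta(Y')|\le e^{-(\tau-c)\#Y'+\beta_q\#V(Y')}.$$
A ray in a coordinate direction from any interior block meets $Y'$ within $\#Y$ steps. Hence $\#V(Y')\le\#Y'\,\#Y$, and therefore $\beta_q\#Y\ge\tau/4$.

Now fix the external contours that are not small, and sum over all others. With $V_{\rm ext}=V\setminus\bigcup V(Y)$, (29) and the induction hypothesis give
$$|Z_q(V)|e^{F\#V}\le e^{\epsilon\#\partial V}\sum e^{-\beta_q\#V_{\rm ext}}\prod_Ye^{-(\tau-c)\#Y}.$$
Let $\tilde Z$ be the auxiliary gas of $q$-contours that are not small, with positive weights $e^{-\tau\#Y/2}$. Its contours have size at least $\tau/4\beta_q$, so its pressure satisfies $0\le p\le e^{-\tau/4\beta_q}\le\beta_q$. Applying (29) to this gas,
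$$e^{-\beta_q\#V_{\rm ext}}\le e^{-p\#V}\prod_Ye^{c\#Y}\tilde Z(\operatorname{Int}Y).$$
The last sum is thus at most $e^{-p\#V}\tilde Z(V)\le e^{\epsilon\#\partial V}$, which proves (31). For a label with $\beta_q=0$ all contours are small, and (29) and (31) imply (30).

### 4.2 Green functions and clustering

Let the parameters be real, let $g'=g$, and let $q$ be stable. Insert an observable $O$ carried by a finite set $S$ of blocks, and add $S$ to the support.

Each block factor of $O$ satisfies $\|\mathsf D^dO_\Delta\|\le c_O^{d+1}e^{|a|+\|\eta\|_\infty}$. The extra exponential is already included in (17). The powers $c_O^d$ are absorbed, up to a constant, by the factor $\exp(-c\mu Ld^{1+1/D})$. The modified weights therefore obey $|\rho_O(Y)|\le c_Oe^{-\tau\#Y}$, with $c_O=1$ for contours disjoint from $S$. The constant may depend on $g$, but is uniform in the positions of the points.

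Fix the family $\mathcal Y$ of contours whose volumes meet $S$, and sum over the others. Let $V'$ be the region to which $\mathcal Y$ assigns the other label $q'\in Q$; it is empty if $Q=\{q\}$. Formula (27) gives
$$\langle O\rangle_\Lambda=\sum_{\mathcal Y}\Big[\prod_{Y\in\mathcal Y}\rho_O(Y)e^{e_q\#(Y\cap\Lambda)}\Big]\frac{Z_{q'}(V')}{Z_q(V')}\exp\Big\{-\sum_{\mathcal C\nsim\mathcal Y}\Phi(\mathcal C)\Big\}.\tag{32}$$
Here $\mathcal C\nsim\mathcal Y$ means that the volume of some contour of $\mathcal C$ touches a support in $\mathcal Y$.

By (28) and (30), each term is bounded by a constant times $\prod_Ye^{-(\tau-c)\#Y}$. This is summable over $\mathcal Y$, uniformly in $\Lambda$. Dominated convergence gives a limit as $\Lambda$ exhausts space. The limit is independent of the sequence of block cubes and is invariant under $L\mathbb Z^D$. All moments are bounded, so the limit defines a random field.

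For $O=O_1O_2^x$ and large $|x|$, terms containing a contour or cluster of size at least $c|x|/L$ contribute at most a constant times $e^{-c\tau|x|/L}$. The remaining terms factorize into the corresponding terms for $O_1$ and $O_2^x$. Since $\tau$ is large, this proves (5).

For $O=\Psi(x)-q$, the product rule preserves (24) up to a constant independent of $g$. The one added block costs at most a factor $ce^\tau$. Families of total size at least two therefore contribute $O(e^{-\tau/2})$. The only other family is the single block with label $q$. It contributes $O(\delta)$ by (14), (17) and (20). Uniformly in $\Lambda$ and $x\in\Lambda$,
$$\langle\Psi(x)\rangle_\Lambda=q+O(g^{-\gamma}).\tag{33}$$

### 4.3 Vacuum energy and transition points

We now drop the normalization $e^{\kappa_*}$. For stable $q$, the boundary contours change $\ln Z^q_\Lambda$ by $O(|\partial\Lambda|)$. Equations (9), (23) and (29) give
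$$\mathcal E=\frac12\int_k\ln(1+g\hat G)+\frac{F_q}{L^D},\qquad\frac{F_q}{L^D}=\frac{m^2}2(q-\varphi)^2+O(g^{-\gamma}).\tag{34}$$
The restriction to block cubes is immaterial for $\mathcal S_\Lambda$, because $U$ is bounded.

The function $|\Lambda|^{-1}\ln Z^q_\Lambda+m^2\varphi^2/2$ is convex in $\varphi$. Its derivative is $m^2|\Lambda|^{-1}\int_\Lambda\langle\Psi\rangle_\Lambda$. By (9), its limit is $m^2\varphi^2/2-\mathcal E$ plus a constant, for either label. Thus, wherever $q$ is stable, (33) shows that this convex limit has a subgradient $m^2q+O(g^{-\gamma})$.

Suppose $Q=\{a,a'\}$ with $a<a'$. Subgradients are monotone, so $a'$ cannot be stable at a smaller value of $\varphi$ than $a$. The two stability sets are closed and cover $J$. Near $\varphi=a$ only $a$ is stable, by (23) and the single-block case of (30). The same holds for $a'$ near $\varphi=a'$. The sets are therefore $[a,\varphi_c]$ and $[\varphi_c,a']$ for one interior point $\varphi_c$.

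At $\varphi_c$, equation (34) holds for both labels. This gives $\varphi_c=(a+a')/2+O(g^{-\gamma})$, and then (4). If $Q$ has one element, (4) follows directly from (34).

For $\varphi\ne\varphi_c$, closedness of stability shows that the other label remains unstable in a complex neighborhood of $(g,\varphi)$. Hence $q$ is stable throughout that neighborhood. The cluster series for $F_q$ converges uniformly there and is analytic in $(g',\varphi)$. By (9), $\mathcal E$ is real analytic, and
$$\partial_\varphi\mathcal E=m^2(\varphi-q)+O(g^{-\gamma}).$$
This gives the stated jump. A reflection symmetry of $U$ is also a symmetry of $\mathcal E$, and so fixes the unique transition point between $a$ and $a'$. Parts (A) and (B) are proved.

### 4.4 Schwinger–Dyson equation and translation invariance

Put $\mathcal V(y)=gU'(\Psi(y))-g\chi(y)+m^2(q-\varphi)$. Gaussian integration by parts in (8) gives
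$$\langle\chi(x)O\rangle_\Lambda=\int C(x-y)\Big\langle\frac{\delta O}{\delta\chi(y)}\Big\rangle_\Lambda dy-\int_\Lambda C(x-y)\langle\mathcal V(y)O\rangle_\Lambda\,dy.\tag{35}$$
Take $O=e^{(j|\Psi)}$. Moments are uniformly bounded and $C$ is integrable, so we may pass to the limit. For the bounded functions $u(x)=\langle\chi(x)O\rangle$ and $v(x)=\langle U'(\Psi(x))O\rangle$ we obtain
$$(1-gC)u=C\big(\mathcal Zj-gv+m^2(\varphi-q)\mathcal Z\big).$$
Apply $1+gG$, and use $(1+gG)(1-gC)=1$, $(1+gG)C=G$ and $\int G=m^{-2}$. The result is
$$u=\mathcal Z\,Gj-gGv+(\varphi-q)\mathcal Z.$$
Inserting the Fourier representation of $U'$ gives exactly (3).

It remains to remove the dependence on the grid. By Section 4.3, the stable labels are determined by $\mathcal E$ and do not depend on $L$. The measure (8) does not depend on $L$ either. Take $L=\ln^2g$ and $L'=(1+1/n)L$, and pass to the limit along cubes that are unions of blocks of both grids. The common limit is invariant under $L\mathbb Z^D+L'\mathbb Z^D=(L/n)\mathbb Z^D$, for every $n$.

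Finally, apply (35) at $x$ and at $x'$ with $O=\chi(x)-\chi(x')$, and subtract. This gives
$$\langle(\Psi(x)-\Psi(x'))^2\rangle\le2[C(0)-C(x-x')]+c(g)\|C(\cdot-x)-C(\cdot-x')\|_1.$$
The right side tends to zero as $x'\to x$. Invariance under a dense set of translations therefore extends to all translations. At $\varphi_c$ both labels are stable, and (33) distinguishes the two solutions. This proves (C). ∎

### 4.5 Sine-Gordon theory and analysis of the results

The illustrative action of [1] is $2g\int\cos\alpha\Psi$, with $\alpha>0$. Up to a constant, it corresponds to $U=\alpha^{-2}(1+\cos\alpha u)$ and coupling $2\alpha^2g$. For this action and all real $\varphi$, the theorem gives
$$\mathcal E=-2g+\frac12\int_k\ln(1+2\alpha^2g\hat G)+\frac{m^2}2\min_{n\in\mathbb Z}\Big(\varphi-\frac{(2n+1)\pi}\alpha\Big)^2+O(g^{-\gamma}).\tag{36}$$
The transitions occur exactly at $\varphi\in(2\pi/\alpha)\mathbb Z$. At $\varphi=0$, equation (3) has two clustering solutions with
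$$\langle\Psi\rangle=\pm\frac\pi\alpha+O(g^{-\gamma}).$$
Thus the symmetry $\Psi\to-\Psi$ is spontaneously broken. The theorem gives the same conclusion for $U\propto-u^2e^{-u^2}$, which belongs to Efimov's original class of Lagrangians vanishing at infinity.

Formula (36) also shows where the approximations of [1] cease to apply. Their large-field formula predicts an oscillation of the energy density proportional to $ge^{-\alpha^2G(0)/2}$. The exact $\mathcal S$-matrix is periodic in constant $\varphi$, and the oscillation in (36) tends to the finite value $\pi^2m^2/2\alpha^2$. Their heuristic finite-field solution is smooth, whereas the infinite-volume energy has a corner in each period.

## 5 Conclusion

We have constructed infinite-volume solutions of the Efimov Schwinger–Dyson equation at strong coupling and arbitrary constant field. The same expansion gives the vacuum energy, all its singularities in this regime, and exponential clustering. Among equally deep wells, the flattest are selected by a fluctuation energy that grows as $(\ln g)^{D/2}$. The mass term then decides between these wells and produces first-order transitions.

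Several questions remain open. We have not shown that the constructed solutions exhaust all solutions of (3). The threshold $g_0$ and the decay rate in (5) are not optimized, and intermediate couplings are not covered. Form factors with real zeros would require a replacement for (7). All results are Euclidean, and their continuation to Minkowski space is a separate problem.
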